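# Expanding curves in SO(n,1) equidistribute because horocycles do

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=\mathrm{SO}(n,1)$ act on a finite volume homogeneous space $G/\Gamma$, and let $Hx$ be dense. Lei Yang proved that the geodesic translates $a(t)\phi(I)x$ of an analytic curve equidistribute if the visual image of $\phi$ lies in no proper subsphere. We deduce this from Ratner's theorem for individual unipotent orbits through the fixed point $x$, using one $2\times2$ matrix identity and three Lie brackets. The deduction needs no non-divergence estimate, no linearization and no analysis of weights in representations. It works for curves that have a second-order Taylor expansion almost everywhere.

## 1. Introduction

### 1.1 The theorem

Let $n\ge2$. Give $\mathbb R^{n+1}$, with basis $e_0,\dots,e_n$, the form of signature $(n,1)$
$$\langle p,q\rangle=p_1q_1+\dots+p_{n-1}q_{n-1}-p_0q_n-p_nq_0 .$$
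Let $H=\mathrm{SO}(n,1)$ be the identity component of its isometry group. (Remark 6 treats the group with two components.) Put
$$a(t)=\operatorname{diag}(e^t,1,\dots,1,e^{-t}).$$
Every parametrized maximal $\mathbb R$-split Cartan subgroup of $H$ has this form after a conjugation and a positive rescaling of $t$.

The ideal boundary $\mathbb S=\partial\mathbb H^n\cong\mathbb S^{n-1}$ is the set of null lines $[\xi]$. The visual map sends a frame to the forward endpoint of its geodesic:
$$\operatorname{Vis}:H\to\mathbb S,\qquad \operatorname{Vis}(g)=[g^{-1}e_n].$$
A *proper subsphere* is the set of null lines in a proper linear subspace of $\mathbb R^{n+1}$.

Throughout, $G$ is a Lie group containing $H$, $\Gamma$ is a lattice in $G$, and $\mu$ is the $G$-invariant probability measure on $X=G/\Gamma$. We fix a point $x\in X$ such that $Hx$ is dense, and an interval $I=[\alpha,\beta]$.

**Theorem 1** (L. Yang [Y1]). *Let $\phi:I\to H$ be an analytic curve such that $\operatorname{Vis}(\phi(I))$ is not contained in a proper subsphere. Then*
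$$\lim_{t\to+\infty}\frac1{|I|}\int_I f\big(a(t)\phi(s)x\big)\,ds=\int_Xf\,d\mu\qquad\text{for all }f\in C_c(X).\tag{1}$$

Our argument proves a little more. Call an interior point $s\in I$ *regular* for a curve $\gamma:I\to\mathbb S$ if, in one and hence every smooth chart around $\gamma(s)$,
$$\gamma(s+h)=\gamma(s)+hv+h^2w+o(h^2)\quad\text{as }h\to0,\qquad\text{with } v\neq0 .$$

**Theorem 2.** *There is a countable union $\mathcal E\subset\mathbb S$ of proper subspheres with the following property. Let $\phi:I\to H$ be continuous and put $\gamma=\operatorname{Vis}\circ\phi$. If almost every $s\in I$ is regular for $\gamma$ and satisfies $\gamma(s)\notin\mathcal E$, then (1) holds.*

*Theorem 2 implies Theorem 1.* Let $\ell$ be a nonzero linear form on $\mathbb R^{n+1}$. By hypothesis the analytic function $s\mapsto\ell(\phi(s)^{-1}e_n)$ is not identically zero, so it has finitely many zeros. Hence $\gamma^{-1}(\mathcal E)$ is countable. Also $\gamma$ is analytic and nonconstant, so all but finitely many $s$ are regular. ∎

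### 1.2 Previous work

Shah proved Theorem 1 for $G=\mathrm{SO}(m,1)$ and asked whether it holds for all $G$ [S1]. He treated $C^n$ curves on hyperbolic manifolds in [S2]. L. Yang answered the question in [Y1] and considered powers of $\mathrm{SO}(n,1)$ in [Y2]. P. Yang [PY] solved the analytic problem for general semisimple groups, using Kempf's instability theory. Shin [Sh] treated smooth curves in products of groups $\mathrm{SO}(n_i,1)$. For one factor, Shin's theorem covers $C^2$ curves.

These proofs share a three-step scheme:

1. Exclude escape of mass, using quantitative non-divergence for $(C,\alpha)$-good maps [KM].
2. Show that limit measures, suitably twisted or localized, are invariant under a unipotent subgroup.
3. Apply Ratner's measure classification and the linearization technique [DM], and analyse the resulting condition in a linear representation of $H$.

For $\mathrm{SL}(m+1,\mathbb R)$ and the flow $\operatorname{diag}(t^m,t^{-1},\dots,t^{-1})$, Shah and P. Yang [SY] found another route. They use $m+1$ derivatives to approximate expanded shrinking arcs by polynomial trajectories through a fixed point. They then apply Shah's equidistribution theorem for polynomial trajectories, and control the exceptional parameters by countability. Their case $m=1$ corresponds to $n=2$ here, but their theorem does not cover $n\ge3$. **Our strategy of comparing with trajectories through a fixed point is taken from [SY].**

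### 1.3 What is new

The contribution is the proof. Theorem 2 lowers the regularity only slightly below the known $C^2$ case. The proof replaces all three steps above by two elementary facts.

- **Lemma 3.** Travel along the curve towards $\phi(s)$ while flowing, with displacement $e^{-t/2}$ at time $t$. The resulting path is asymptotic to a translate of a single horocycle through $x$, based at $\gamma(s)$. Two derivatives suffice in every dimension, and the trajectory is an orbit of a one-parameter group.
- **Lemma 4.** The base points of the horocyclic elements of a proper subalgebra of $\mathfrak{so}(n,1)$ lie in a proper subsphere.

To picture the first fact, note that in the upper half-plane the parabola $h\mapsto s+h+ih^2$ osculates a horocycle based at $s$. To my knowledge, Theorem 1 has not been proved in this way before for $n\geq 3$.

### 1.4 The quoted input

Besides textbook Lie theory, we use only the following. Let $G$ be connected. Let $\mathcal L$ be the set of closed connected subgroups $L\le G$ such that $Lx$ is closed and carries an $L$-invariant probability measure $\mu_L$ that is ergodic for some $\operatorname{Ad}_G$-unipotent one-parameter subgroup of $L$.

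**Ratner's theorem.**

**(R1)** ([R2, Theorems A, B and Corollary A]) *If $Y\in\operatorname{Lie}(G)$ and $\operatorname{ad}Y$ is nilpotent, there is $L\in\mathcal L$ with $Y\in\operatorname{Lie}(L)$ such that*
$$\lim_{T\to\infty}\frac1T\int_0^Tf(\exp(\tau Y)x)\,d\tau=\int f\,d\mu_L\qquad\text{for all }f\in C_c(X).$$

**(R2)** ([R1, Theorem 1.1]; see also [DM, Proposition 2.1]) *The set $\mathcal L$ is countable.*

The earlier proofs also use (R2). In place of (R1) they quote the measure classification, from which Ratner derived (R1), and then carry out non-divergence and avoidance arguments for translated curves. We need only the classical statement (R1) about one unipotent orbit, with no uniformity in the flow or in the starting point.

## 2. The curve follows a horocycle

For $p,q\in\mathbb R^{n+1}$ define the endomorphism
$$(p\wedge q)z=\langle q,z\rangle p-\langle p,z\rangle q .$$
This is the usual identification of $\bigwedge^2\mathbb R^{n+1}$ with $\mathfrak h=\operatorname{Lie}(H)$. For $g\in H$ and $Y\in\mathfrak h$,
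$$g(p\wedge q)g^{-1}=gp\wedge gq,\qquad [Y,p\wedge q]=Yp\wedge q+p\wedge Yq.\tag{2}$$

Call $Y\in\mathfrak h$ *horocyclic at* $[\xi]\in\mathbb S$ if
$$Y=\xi\wedge v\quad\text{with}\quad\langle\xi,v\rangle=0,\quad\langle v,v\rangle>0 .$$
Such a $Y$ satisfies $Y^3=0$. Since $\mathfrak h$ is semisimple, $Y$ acts nilpotently in every finite-dimensional representation of $\mathfrak h$, in particular on $\operatorname{Lie}(G)$. So (R1) applies to it.

Identify $\mathbb R^{n-1}$ with the span of $e_1,\dots,e_{n-1}$. For $y\in\mathbb R^{n-1}$ and $\tau>0$ put
$$u(y)=\exp(e_0\wedge y)=\begin{pmatrix}1&y^{\mathsf T}&|y|^2/2\\0&1_{n-1}&y\\0&0&1\end{pmatrix},\qquad D_\tau=a(2\log\tau).$$
Then $u(y+y')=u(y)u(y')$ and $D_\tau u(y)D_\tau^{-1}=u(\tau^2y)$. The map
$$y\mapsto\operatorname{Vis}(u(y))=\big[\,|y|^2/2:-y:1\,\big]$$
is inverse stereographic projection, so it gives a smooth chart around $[e_n]$.

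**Lemma 3.** *Let $\phi:I\to H$ be continuous, and let $s$ be regular for $\gamma=\operatorname{Vis}\circ\phi$. There is an element $Y$, horocyclic at $\gamma(s)$, such that*
$$D_\tau\,\phi(s+1/\tau)=b(\tau)\exp(\tau Y),$$
*where $b(\tau)$ converges in $H$ as $\tau\to+\infty$.*

*Proof.* The curve $h\mapsto\operatorname{Vis}(\phi(s+h)\phi(s)^{-1})=\phi(s)\gamma(s+h)$ passes through $[e_n]$ at $h=0$. For small $h$ it therefore equals $\operatorname{Vis}(u(y(h)))$, where by regularity
$$y(h)=hv+h^2w+o(h^2),\qquad v\ne0 .$$
This means that
$$\phi(s+h)=p(h)\,u(y(h))\,\phi(s),$$
where $p(h)\in H$ fixes $[e_n]$. By continuity, $p(h)\to1$ as $h\to0$. Taking $h=1/\tau$, we get
$$D_\tau\phi(s+1/\tau)=\big(D_\tau\,p(1/\tau)D_\tau^{-1}\big)\cdot u\big(\tau^2y(1/\tau)-\tau v\big)\cdot D_\tau u(v/\tau)\cdot\phi(s).\tag{3}$$

The matrix $p(h)$ preserves the flag $\mathbb Re_n\subset e_n^\perp$, so it is block lower triangular. Conjugation by $D_\tau$ with $\tau\ge1$ thus enlarges no entry of $p(h)-1$. Hence the first factor in (3) tends to $1$. The second factor tends to $u(w)$.

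For the third factor, put $E=e_0\wedge v$ and $F=2|v|^{-2}\,e_n\wedge v$. By (2),
$$[E,F]=2\,e_n\wedge e_0=\operatorname{diag}(2,0,\dots,0,-2),$$
and this matrix forms an $\mathfrak{sl}_2$-triple with $E$ and $F$. The corresponding homomorphism $\rho:\mathrm{SL}(2,\mathbb R)\to H$ satisfies
$$\rho\begin{pmatrix}\tau&0\\0&1/\tau\end{pmatrix}=D_\tau,\qquad\rho\begin{pmatrix}1&h\\0&1\end{pmatrix}=u(hv),\qquad\rho\begin{pmatrix}1&0\\\tau&1\end{pmatrix}=\exp(\tau F).$$
Apply $\rho$ to the Bruhat relation
$$\begin{pmatrix}\tau&0\\0&1/\tau\end{pmatrix}\begin{pmatrix}1&1/\tau\\0&1\end{pmatrix}=\begin{pmatrix}0&1\\-1&1/\tau\end{pmatrix}\begin{pmatrix}1&0\\\tau&1\end{pmatrix}.$$
This writes $D_\tau u(v/\tau)$ as a convergent factor times $\exp(\tau F)$.

Finally, $\exp(\tau F)\phi(s)=\phi(s)\exp(\tau Y)$ with $Y=\phi(s)^{-1}F\phi(s)$. By (2), $Y$ is horocyclic at $[\phi(s)^{-1}e_n]=\gamma(s)$. So (3) has the required form, and
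$$b(\tau)\longrightarrow u(w)\,\rho\begin{pmatrix}0&1\\-1&0\end{pmatrix}\phi(s).\qquad∎$$

## 3. Most horocycles equidistribute

**Lemma 4.** *Let $\mathfrak l\subsetneq\mathfrak h$ be a Lie subalgebra. Let $\Sigma(\mathfrak l)$ be the set of $[\xi]\in\mathbb S$ such that $\mathfrak l$ contains an element horocyclic at $[\xi]$. Then $\Sigma(\mathfrak l)$ is contained in a proper subsphere.*

*Proof.* We claim that $\eta\wedge\xi\in\mathfrak l$ for any two distinct points $[\xi],[\eta]\in\Sigma(\mathfrak l)$.

Choose horocyclic elements $Y=\xi\wedge v$ and $Z=\eta\wedge w$ of $\mathfrak l$. In signature $(n,1)$, distinct null lines are never orthogonal. So by adding a multiple of $\xi$ to $v$ and a multiple of $\eta$ to $w$, which changes neither $Y$ nor $Z$, we can make $v$ and $w$ orthogonal to both $\xi$ and $\eta$. Since $\mathfrak l$ is a vector space, we may also rescale so that
$$\langle\xi,\eta\rangle=\langle v,v\rangle=\langle w,w\rangle=1 .$$
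Put $c=\langle v,w\rangle$. Then
$$Y\xi=0,\qquad Y\eta=-v,\qquad Yv=\xi,\qquad Yw=c\,\xi,$$
and (2) gives
$$[Y,Z]=c\,\eta\wedge\xi-v\wedge w,\qquad [Y,[Y,Z]]=2c\,Y-\xi\wedge w .$$
The second formula shows that $\xi\wedge w\in\mathfrak l$. The first formula, with $w$ in place of $v$, then gives $\eta\wedge\xi=[\xi\wedge w,Z]\in\mathfrak l$. This proves the claim.

If $\Sigma(\mathfrak l)$ were in no proper subsphere, there would be a basis $\xi_0,\dots,\xi_n$ of $\mathbb R^{n+1}$ with every $[\xi_i]\in\Sigma(\mathfrak l)$. The elements $\xi_i\wedge\xi_j$ span $\mathfrak h$, so the claim would give $\mathfrak l=\mathfrak h$, a contradiction. ∎

**Proposition 5.** *There is a countable union $\mathcal E$ of proper subspheres such that, whenever $Y$ is horocyclic at a point of $\mathbb S\setminus\mathcal E$,*
$$\lim_{T\to\infty}\frac1T\int_0^Tf(\exp(\tau Y)x)\,d\tau=\int_Xf\,d\mu\qquad\text{for all }f\in C_c(X).$$

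*Proof.* The space $X=\overline{Hx}$ is connected. The identity component $G^\circ$ has open orbits in $X$, so it acts transitively, and the stabilizer of $x$ is a lattice in it. We may therefore assume that $G$ is connected.

If $L\in\mathcal L$ contains $H$, then $Lx$ is closed and dense, so $Lx=X$. Hence $\dim L=\dim G$ and $L=G$. For every other $L\in\mathcal L$, the subalgebra $\operatorname{Lie}(L)\cap\mathfrak h$ of $\mathfrak h$ is thus proper. By Lemma 4 there is a proper subsphere $S_L\supset\Sigma(\operatorname{Lie}(L)\cap\mathfrak h)$. Put
$$\mathcal E=\bigcup_{L\in\mathcal L,\ L\ne G}S_L .$$
This is a countable union by (R2).

Let $Y$ be horocyclic at a point outside $\mathcal E$. Then $G$ is the only possible $L\in\mathcal L$ with $Y\in\operatorname{Lie}(L)$. So the limit measure in (R1) is $\mu$. ∎

## 4. Proof of Theorem 2

Take $\mathcal E$ from Proposition 5. Fix $f\in C_c(X)$ and write $\mu(f)=\int f\,d\mu$. Since $f$ is continuous with compact support,
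$$\omega(g):=\sup_{z\in X}|f(gz)-f(z)|\longrightarrow0\qquad\text{as }g\to1 .$$
Extend $\phi$ by setting $\phi(s)=\phi(\beta)$ for $s>\beta$, and put
$$\Phi(\tau,s)=f(D_\tau\phi(s)x),\qquad J(\tau)=\frac1{|I|}\int_I\Phi(\tau,s)\,ds .$$
We must show that $J(T)\to\mu(f)$ as $T\to\infty$. Fix $\lambda>1$.

**Step 1: average in $\tau$ for fixed $s$.** Let $s$ be regular with $\gamma(s)\notin\mathcal E$. Take $Y$ and $b(\tau)$ from Lemma 3, and let $b=\lim b(\tau)$. Then
$$\big|\Phi(\tau,s+1/\tau)-f(b\exp(\tau Y)x)\big|\le\omega\big(b(\tau)b^{-1}\big)\longrightarrow0 .$$
Apply Proposition 5 to the function $z\mapsto f(bz)$, whose integral is $\mu(f)$. Subtracting the integral over $[0,T]$ from the integral over $[0,\lambda T]$ gives
$$\lim_{T\to\infty}\frac1{(\lambda-1)T}\int_T^{\lambda T}\Phi(\tau,s+1/\tau)\,d\tau=\mu(f).\tag{4}$$

**Step 2: integrate in $s$.** By hypothesis, (4) holds for almost every $s\in I$. The averages in (4) are continuous in $s$ and bounded by $\|f\|_\infty$. Shifting the variable $s$ affects only the two ends of the interval, so
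$$\left|\frac1{|I|}\int_I\Phi(\tau,s+1/\tau)\,ds-J(\tau)\right|\le\frac{2\|f\|_\infty}{|I|\,\tau}.$$
Dominated convergence and Fubini's theorem now give
$$\lim_{T\to\infty}\frac1{(\lambda-1)T}\int_T^{\lambda T}J(\tau)\,d\tau=\mu(f).\tag{5}$$

**Step 3: remove the average.** Since $D_\tau=D_{\tau/T}D_T$, we have $|J(\tau)-J(T)|\le\omega(D_{\tau/T})$. Together with (5), this yields
$$\limsup_{T\to\infty}|J(T)-\mu(f)|\le\sup_{1\le r\le\lambda}\omega(D_r).$$
The right side tends to $0$ as $\lambda\downarrow1$. This proves Theorem 2, and hence Theorem 1. ∎

**Remark 6 (components).** In [Y1], $\mathrm{SO}(n,1)$ is treated as a group generated by its unipotent one-parameter subgroups, so it is our connected group $H$. Suppose one reads it instead as the full special orthogonal group $\widetilde H=H\cup\sigma H\subset G$, and assumes only that $\widetilde Hx$ is dense. A curve stays in one component of $X$, so (1) can hold only if $X$ is connected.

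When $X$ is connected, our proof covers this reading too. In Proposition 5, a group $L\in\mathcal L$ containing $H$ satisfies $X=Lx\cup\sigma Lx$, which still forces $\dim L=\dim G$. Density is used nowhere else. For a curve $\phi$ in the component $\sigma H$, apply the result to the curve $\phi\sigma^{-1}$ in $H$ and the point $\sigma x$.
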